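# The N ln N Speed of the Large Deviations of the Free Energy in the ±J Bethe Lattice Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using replicas, Parisi and Rizzo found that the functional $\Phi(n)$ of the $\pm J$ spin glass on a random regular graph is constant for negative $n$. They conjectured that a free energy per spin above the typical one has probability $\exp[-\Theta(N\ln N)]$. We prove this conjecture for every connectivity and every temperature, including zero, with no assumption on replica symmetry breaking. The upper bound on the probability holds even if the signs are chosen in the worst way after the graph is seen. It follows that $\Phi$ stays constant for negative replica numbers of size $o(\ln N)$, and that this scale is optimal.

## I. Introduction

The two tails of the free energy of a mean-field spin glass behave very differently. An atypically low free energy has probability exponentially small in the number of spins $N$. In zero field an atypically high one can be much rarer, and the first problem is to identify its scale.

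We consider this problem on the Bethe lattice of connectivity $d\ge3$. Each of $N$ vertices carries $d$ numbered half-edges, with $dN$ even, and the graph $G$ is a uniform pairing of them. A *sample* is $G$ together with independent uniform signs $J_e=\pm1$. We set
$$Z=\sum_\sigma\exp\Big(\beta\sum_{e=uv}J_e\sigma_u\sigma_v\Big),\qquad f=-\frac{\ln Z}{\beta N},\qquad \Phi_N(n)=-\frac{\ln \mathbb E Z^n}{\beta nN}.$$
At $\beta=\infty$, $f$ is the ground-state energy per spin.

For fully connected models, constancy of $\Phi$ at negative $n$ was predicted in [2]. Rigorous results on positive $n$ include [3–5], and speed $N^2$ on the other side was proved for ground states of spherical models in [6]. For diluted models, interpolation and cavity arguments describe the typical free energy [7, 8], and the Mézard–Parisi formula has recently been proved for Poisson models [9]. Martingale concentration bounds the tails only by $e^{-cN}$.

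Parisi and Rizzo [1] deduced from a factorized replica ansatz that $\Phi(n)$ is constant for $n<0$ in the present model. They inferred that changing the signs on a typical graph cannot raise $f$. They also proposed the speed $N\ln N$ by counting the available graphs, and left its derivation open. We prove the following.

**Theorem 1.** *Let $d\ge3$ and $0<\beta\le\infty$. Then $\mathbb Ef$ has a limit $f_{\rm typ}$, and:*

*(a) For every $\Delta>0$ there is $c>0$ such that, for large $N$,*
$$\mathbb P\Big(\max_J f(G,J)\ge f_{\rm typ}+\Delta\Big)\le e^{-cN\ln N}.$$

*(b) Let $f_K$ be the free energy per spin of the complete graph $K_{d+1}$ with all signs negative. Then $f_K>f_{\rm typ}$. There is $C=C(d,\beta)$ such that, for $0<\Delta<f_K-f_{\rm typ}$ and large $N$,*
$$\mathbb P(f\ge f_{\rm typ}+\Delta)\ge e^{-C\Delta N\ln N}.$$

*(c) Let $\beta<\infty$ and $n_N<0$. If $|n_N|=o(\ln N)$, then $\Phi_N(n_N)\to f_{\rm typ}$. If $|n_N|\ge(2C/\beta)\ln N$, then $\liminf\Phi_N(n_N)>f_{\rm typ}$.*

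*The same holds for the uniform simple $d$-regular graph.*

The proof has two parts. We first show that the typical free energy is reached by a state on the infinite tree that can be generated, to any accuracy, by a finite exchange of messages along the edges. We then show that such an exchange can be realized on all but a fraction $e^{-cN\ln N}$ of the graphs. This step uses a number of replicas proportional to $\ln N$, and an estimate for adding one edge whose constant does not depend on that number.

Several ingredients come from earlier work. The star–edge entropy and its first-moment meaning are due to Bowen [10] and Backhausz and Szegedy [11]. Second-moment criteria for realizing a tree process are given in [12]. Entropy conditioned on a random past appears in [13], and our choice of past is suggested by spatial coupling [14]. Many orthogonal replicas are used to increase a speed in [6]. We also use the pinning argument of [15], and our one-edge estimate is a relative of reverse hypercontractivity [16].

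Section II introduces trial states and states a variational bound. Section III derives Theorem 1 from it. Sections IV and V prove the bound, independently of Section III. Three technical arguments are placed in the appendices.

## II. Trial States on the Bethe Lattice

In this section we define the entropies that enter the variational bound. Unless stated otherwise $\beta<\infty$, and we put $\phi=\limsup N^{-1}\mathbb E\ln Z$. Flipping a sign or switching two edges changes $\ln Z$ by at most $4\beta$. By Azuma's inequality, $\ln Z=\mathbb E\ln Z+o(N)$ with probability tending to one.

Let $\mathbb T$ be the $d$-regular tree with root $o$ and a cyclic order of the edges at each vertex. *Invariant* means invariant under the automorphisms that preserve these orders. They act transitively on directed edges. We write $B_R(v)$ for the ball of radius $R\ge1$, and $B_R(e)=B_R(u)\cap B_R(v)$ for $e=uv$.

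Each half-edge of $G$ determines a covering map $\mathbb T\to G$. Pulling back the signs from a uniform half-edge gives an invariant law, the *empirical law* of the sample. Fix $R_N\to\infty$ so slowly that its restriction to $B_{R_N}(o)$, called the *type*, takes $e^{o(N)}$ values.

Sets of samples $A_N$, defined along a subsequence, are *non-negligible* if $\ln\mathbb P(A_N)=o(N\ln N)$. They *converge* to a random signing $J$ of $\mathbb T$ if the empirical laws of their members converge uniformly to the law of $J$. Any non-negligible sequence can be made convergent by keeping one type and passing to a subsequence.

Assign to the edges of $\mathbb T$ independent standard Gaussian increments $\xi$, antisymmetric under reversal. They define heights $X_u$ with $X_o=0$. A *trial state* is an invariant triple $(J,\xi,\tau)$, where $J$ is a signing independent of $\xi$ and $\tau$ is a spin configuration. Entropies are computed at fixed $(J,\xi)$ and then averaged. For $e=os$ define
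$$F_R=H(\tau_{B_R(o)})-\frac d2H(\tau_{B_R(e)}),\qquad \mathcal E=\frac{\beta d}2\,\mathbb E J_e\tau_o\tau_s,$$
$$h_R=H\big(\tau_o\mid\tau_u:\ u\in B_R(o),\ X_u<0\big).$$
By martingale convergence, $h_R$ decreases to $h=H(\tau_o\mid \tau_u:X_u<0)$.

Let $\mathsf P$ be the law of $\tau_{B_R(o)}$ given $(J,\xi)$. Define a second law $\hat{\mathsf P}$ by drawing the spins in order of increasing height:

- the root is drawn from its conditional law given the lower spins of $B_R(o)$;
- a vertex in the branch through $e$ is drawn from its conditional law given only the lower spins of $B_R(e)$.

Reversal of $e$ exchanges the two halves of $B_R(e)$. Hence each branch contributes $\frac12H(\tau_{B_R(e)})$ to $-\mathbb E\ln\hat{\mathsf P}(\tau)$, and
$$h_R-F_R=\mathbb E\,\mathrm{KL}(\mathsf P\|\hat{\mathsf P})\ge0.\tag{1}$$
We call a trial state *causal* if $F_R\ge h$ for all $R$. For such a state the quantity (1) tends to zero as $R\to\infty$.

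**Proposition 2.** *Let $A_N$ be non-negligible and converge to $J$. If $(J,\xi,\tau)$ is causal, then*
$$\liminf_N\ \max_{A_N}\frac{\ln Z}N\ge\mathcal E+h.$$

### Conditioning on the remote past

Let $\mu$ be an invariant law of spins $\sigma$, independent of $\xi$. We write $F_R(\mu)$, $h_R(\mu)$, $h(\mu)$ and $\mathcal E(\mu)$ for the quantities above with $J\equiv1$ and $\tau=\sigma$. At fixed heights, let $\mathcal T$ be the intersection over $t$ of the σ-fields generated by $\{\sigma_u:X_u<t\}$.

**Lemma 3.** $H(\sigma_{B_R(o)}\mid\mathcal T)-\frac d2H(\sigma_{B_R(e)}\mid\mathcal T)\ge h(\mu)$.

*Proof.* For a finite set $A$, let $g_X(t)=H_\mu(\sigma_A\mid\sigma_u:X_u<t)$ at fixed heights. This function is nonincreasing, vanishes for large $t$, and satisfies $\mathbb Eg_X(-\infty)=H(\sigma_A\mid\mathcal T)$. For a bounded function $\delta$ on the vertices put
$$S_A(\delta)=\mathbb E\int\big[g_{X+\delta}(t)-g_X(t)\big]dt.$$
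The value $g_{X+\delta}(t)$ lies between $g_X(t+\|\delta\|_\infty)$ and $g_X(t-\|\delta\|_\infty)$. So the integral converges and is at most $|A|\ln2\,\|\delta\|_\infty$ in modulus. Translating $t$ gives, for constant $c$,
$$S_A(\delta+c)=S_A(\delta)+c\,H(\sigma_A\mid\mathcal T).\tag{2}$$

Let $V_1,\dots,V_d$ be the branches at $o$, reached through $e_1,\dots,e_d$. Raising the heights in $V_i$ amounts to shifting the increment on $e_i$. Thus $S_A(\sum_i\delta_i1_{V_i})$ is an average of Gaussian convolutions of uniformly Lipschitz functions. It is therefore continuously differentiable in $(\delta_1,\dots,\delta_d)$.

Put $\Lambda_V(A)=\partial_cS_A(c1_V)|_{c=0}$. This is increasing in $A$. Indeed, enlarging $A$ adds a conditional entropy to $g_X$, and that entropy increases when heights are raised.

For the two sides $V,V'$ of an edge $e$, (2) gives $\Lambda_V(A)+\Lambda_{V'}(A)=H(\sigma_A\mid\mathcal T)$. If $A=B_R(e)$, the two terms are equal by invariance.

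Now take $A=B_R(o)$. For $c>0$,
$$-S_A(-c1_o)=\mathbb E\int_{-c}^0H_\mu(\sigma_o\mid\sigma_u:X_u<t)\,dt\ge c\,h(\mu).$$
Apply (2) to $\delta=-c1_o$, divide by $c$, and let $c\downarrow0$:
$$H(\sigma_{B_R(o)}\mid\mathcal T)\ge h(\mu)+\sum_i\Lambda_{V_i}(B_R(o))\ge h(\mu)+\sum_i\Lambda_{V_i}(B_R(e_i)).$$
The last sum equals $\frac d2H(\sigma_{B_R(e)}\mid\mathcal T)$. ∎

Suppose that $\mu$ is also symmetric under the global spin flip. Given $(\sigma,\xi)$, draw $\sigma'$ from $\mu(\cdot\mid\mathcal T)$ and set
$$J_{uv}=\sigma_u\sigma_v,\qquad\tau_u=\sigma_u\sigma'_u.\tag{3}$$
This is a trial state, because $\mathcal T$ does not depend on the choice of root. By flip symmetry, the conditional law of $\tau$ depends on $\sigma$ only through $J$. Its entropies are therefore those of $\sigma$ given $\mathcal T$.

The past of $o$ already determines $\mathcal T$, so this state has $h=h(\mu)$. Since $\sigma'$ has law $\mu$, it has $\mathcal E=\mathcal E(\mu)$. By Lemma 3, *the state (3) is causal*.

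## III. The Large Deviations of the Free Energy

In this section we deduce Theorem 1 from Proposition 2.

We use the following estimate, proved in Appendix A. Give the half-edges labels from a set $\mathcal L$ with an involution, and let $\lambda$ be their empirical distribution. Then
$$\mathbb P(\text{every label is paired with its image})\le(dN+1)^{|\mathcal L|}e^{-dNH(\lambda)/2}.\tag{4}$$
The probability is zero unless $\lambda$ is invariant under the involution.

### A. A causal state with the typical free energy

**Lemma 4.** *There is an invariant flip-symmetric $\mu$ such that $\mathcal E(\mu)+h(\mu)=\phi$ and $F_R(\mu)\ge h(\mu)$ for all $R$.*

*Proof.* Work along a subsequence realizing $\phi$. Split $Z$ according to the type of the gauged signing $J^\sigma_{uv}=J_{uv}\sigma_u\sigma_v$. By the pigeonhole principle, some type $\lambda_N$ has the following property with probability $e^{-o(N)}$: both $Z$ and the contribution of $\lambda_N$ to it equal $e^{N\phi+o(N)}$.

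Pass to a limit $\lambda$ of these types. Let $\mu$ be the flip-symmetric law whose products $(\sigma_u\sigma_v)$ have law $\lambda$. A configuration of type $\lambda_N$ has weight $e^{N\mathcal E(\mu)+o(N)}$. Hence the expected number of such configurations is at least $e^{N(\phi-\mathcal E(\mu))-o(N)}$.

This expected number is also $2^{N-dN/2}$ times the expected number of signings of $G$ of type $\lambda_N$. A signing is determined by the list of its radius-$R$ patterns at the $N$ vertices. There are at most $\exp[NH(\lambda|_{B_R(o)})+o(N)]$ possible lists. By (4), with edge reversal as the involution, each list is compatible with $G$ with probability at most $\exp[-\frac{dN}2H(\lambda|_{B_R(e)})+o(N)]$.

On a subtree, the entropy of $\mu$ exceeds that of $\lambda$ by $\ln2$. Combining these estimates gives $\phi-\mathcal E(\mu)\le F_R(\mu)$.

The gauged samples of type $\lambda_N$ obtained above form a set of probability at least $2^{-dN/2}e^{-o(N)}$. On this set $\ln Z=N\phi+o(N)$. Proposition 2, applied to the causal state (3), gives $\mathcal E(\mu)+h(\mu)\le\phi$. Together with (1),
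$$h(\mu)\le\phi-\mathcal E(\mu)\le F_R(\mu)\le h_R(\mu).$$
Let $R\to\infty$. ∎

### B. The upper bound

Put $f_{\rm typ}=-\phi/\beta$ and suppose that (a) fails. Specifying all the signs costs only a factor $2^{-dN/2}$. So there are non-negligible sets $A_N$ on which $\ln Z\le N(\phi-\beta\Delta)$. We may assume that they converge to some $J$.

On the tree write $J_{uv}=s_us_v$ with $s_u=\pm1$. Put $\tau_u=s_u\sigma_u$, where $\sigma$ is independent of $(J,\xi)$ and has the law of Lemma 4. By flip symmetry, the global sign of $s$ is irrelevant. This trial state is causal and has $\mathcal E+h=\phi$, which contradicts Proposition 2.

This proves (a). It also gives $\liminf N^{-1}\mathbb E\ln Z\ge\phi$, so $\mathbb Ef$ converges. Both statements extend to $\beta=\infty$, because $f_\beta\le f_\infty\le f_\beta+\beta^{-1}\ln2$ for every sample.

### C. The lower bound and the functional Φ(n)

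Add the vertices of a sample in uniformly random order. A vertex with $d$ distinct neighbours has a number $j$ of earlier neighbours that is uniform on $\{0,\dots,d\}$. The expected number of other vertices is $O(1)$. Jensen's inequality and an average over the new signs give
$$\phi\ge\phi_0(\beta):=\frac1{d+1}\sum_{j=0}^d\mathbb E\ln2\cosh\beta S_j,$$
where $S_j$ is a sum of $j$ independent signs.

Let $\phi_K=-\beta f_K$, $\theta=\tanh\beta$ and $\bar c=\theta/(1+(d-1)\theta)$. In the antiferromagnetic clique put $c_K=-\langle\sigma_0\sigma_1\rangle$ and $m=\sigma_1+\dots+\sigma_d$. Then
$$d\,c_K=\langle m\tanh\beta m\rangle\le\theta\langle m^2\rangle=\theta d\,\big(1-(d-1)c_K\big).$$
Hence $c_K\le\bar c$ and $\phi_K'\le d\bar c/2$.

The function $\tanh y/(1-\tanh y)=(e^{2y}-1)/2$ is convex and vanishes at zero. For $1\le i\le d$ this gives
$$\tanh i\beta\ge\frac{i\theta}{1+(i-1)\theta}\ge i\bar c.$$
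Therefore $\mathbb ES_j\tanh\beta S_j\ge j\bar c$. Keeping the exact value $\theta$ for $j=1$,
$$\phi_0'-\phi_K'\ge\frac{\theta-\bar c}{d+1}>0.$$
The functions $\phi_0$ and $\phi_K$ agree at $\beta=0$, and the right side has a positive limit as $\beta\to\infty$. Thus $\Delta_0:=f_K-f_{\rm typ}>0$ for all $0<\beta\le\infty$.

Choose $\alpha$ with $\Delta/\Delta_0<\alpha<\min(1,2\Delta/\Delta_0)$. Prescribe that the first $(d+1)\lfloor\alpha N/(d+1)\rfloor$ vertices form antiferromagnetic cliques. This has probability at least $(2dN)^{-\alpha dN/2}$. The remaining vertices form an independent sample, so $f=f_{\rm typ}+\alpha\Delta_0+o(1)$ with conditional probability tending to one. This proves (b) with $C=2d/\Delta_0$.

For $n<0$ we have
$$\Phi_N(n)=\frac{\ln\mathbb Ee^{\beta|n|Nf}}{\beta|n|N}\ge\mathbb Ef.$$
Since $f$ is bounded, (a) gives the first part of (c). Part (b) gives $\Phi_N(n)\ge f_{\rm typ}+\Delta-C\Delta\ln N/(\beta|n|)$, which is the second part.

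Finally, the pairing is simple with probability bounded away from zero [17]. Applying this to $G$, and to the remaining vertices in the construction above, transfers all statements to simple graphs.

## IV. Networks of Boxes

In this section we establish the property of random graphs that produces the speed $N\ln N$.

Fix integers $q\ge2$ and $\ell\ge1$. A *box* is a randomized procedure with $d$ ports. On each port it performs $\ell$ rounds. In round $r$ it writes a symbol $a_r\in[q]$ and then reads a symbol $b_r\in[q]$. The rounds of the different ports are interleaved in a fixed order, and at one fixed moment the box chooses a spin. Each choice may depend on everything earlier, including private random variables with finitely many values.

A *run* is the complete record of the procedure. The *transcript* of a port is $x=(a_r,b_r)_{r\le\ell}$. We use the following notation:

- $\nu$ is the law of the run when the symbols read are independent and uniform;
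- $p$ is the conditional probability with which the spin of the run was chosen;
- $\psi$ is a real function of the run, called the *score*.

Only runs in the support of $\nu$ are considered. A box is *uniform* if, under $\nu$, each port separately has a uniformly distributed transcript.

Place a box at each vertex of $G$, with the half-edges as ports. Given a run of each box, an edge is *consistent* if each end reads what the other writes.

**Proposition 5.** *Fix $\eta>0$ and a finite family of uniform boxes with scores. There is $c>0$ such that, for large $N$, the following holds outside a set of graphs of probability $e^{-cN\ln N}$. For every assignment of these boxes to the vertices there are at least*
$$\exp\Big(\sum_v\nu_v(-\ln p_v)-\eta N\Big)$$
*spin configurations, each produced by runs that have total score at least $\sum_v\nu_v(\psi_v)-\eta N$ and at most $\eta N$ inconsistent edges.*

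### A. An upper bound for all networks

Let $\kappa_v(a\|b)$ be the probability that box $v$ writes $a$ when it is fed $b$. Define
$$\mathcal Z=\sum_a\prod_v\kappa_v(a_v\|b_v),$$
where each port is fed the symbols written by its partner.

**Lemma 6.** *Fix $\gamma>0$ and a finite family of boxes, uniform or not. Outside a set of graphs of probability $e^{-cN\ln N}$, for some $c>0$, every assignment has $\mathcal Z\le e^{\gamma N}$.*

*Proof.* Fix an assignment. Group the terms of $\mathbb E\mathcal Z$ by the joint empirical law of the box at a vertex and its $d$ transcripts. Let $\lambda$ be the resulting law of the transcript of a uniform half-edge. Only laws $\lambda$ that are symmetric under $a\leftrightarrow b$ contribute. By (4), the exponential rate of a group is at most
$$H(\text{transcripts}\mid\text{box})+\mathbb E\ln\kappa-\frac d2H(\lambda).\tag{5}$$

Expand the first two terms by the chain rule, in the order of operations of each box. A written symbol contributes minus a relative entropy. By dropping conditioning, the symbols read contribute at most $d\sum_rH_\lambda(b_r\mid a_{\le r},b_{<r})$.

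Conditionally on the earlier rounds, $H(a_r,b_r)\ge H(b_r\mid a_r)+H(a_r\mid b_r)$, and the two terms on the right are equal by symmetry. The symbols read therefore contribute at most $\frac d2H(\lambda)$. Hence (5) is nonpositive.

The power $\mathcal Z^j$ is the same sum for boxes that run $j$ copies in parallel, with an alphabet of size $q^j$. Take $j=\lfloor\ln N/(4d\ell\ln q)\rfloor$. The number of groups and the prefactor in (4) are then $e^{O(\sqrt N\ln N)}$, so $\mathbb E\mathcal Z^j\le e^N$. Markov's inequality and a union bound over the $e^{O(N)}$ assignments finish the proof. ∎

### B. Soft edges

Fix $0<\epsilon<1/4$. Let $T(a,b)=(1-\epsilon)1_{a=b}+\epsilon/q$, and give a pair of transcripts the weight
$$w(x,x')=\prod_{r\le\ell}q^2\,T(a_r,b'_r)\,T(a'_r,b_r).$$
The next estimate is proved in Appendix B. Its constant is independent of the number of replicas.

**Lemma 7.** *Let $z,z'$ be finite random variables with the same marginal and mutual information $I$. To each value of $z$ attach a law $m_z$ on $k'$-tuples of transcripts. Suppose that $\mathbb Em_z$ is at most $L$ times the uniform law. Regard $a_r,b_r$ as vectors in $[q]^{k'}$ and put*
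$$\mathcal R=\mathbb E\sum_r\big[k'\ln q-H_{m_z}(b_r\mid a_{\le r},b_{<r})\big].$$
*Then, with $C=C(q,\ell,\epsilon)$,*
$$-\mathbb E\ln\,(m_z\otimes m_{z'})(w^{\otimes k'})\le C\,(I+\ln L+\mathcal R).$$

Let $0<\gamma\le\epsilon$. Choose a finite set $\mathcal N$ of positive probability vectors on $[q]$ such that every probability vector is pointwise at most $e^\gamma$ times one of them. For an assignment of boxes, write $\nu=\otimes_v\nu_v$.

We call $G$ *good* if, for every assignment,
$$\nu\Big[\prod_{zz'\in E}w(x_z,x_{z'})\prod_{z\in U}\prod_rq\,\pi_{z,r}(b_{z,r}\mid a_{z,\le r},b_{z,<r})\Big]\le e^{\gamma N}.\tag{6}$$
Here $E$ is any set of edges, $U$ is any set of half-edges outside $E$, and the $\pi_{z,r}$ are any kernels with values in $\mathcal N$. We also require (6) with $2\epsilon$ in place of $\epsilon$, and with the spin of each box forced to a prescribed value.

The left side of (6) is $\mathcal Z$ for modified boxes. These pass an incoming symbol through $T$ on the ports of $E$, replace it by a sample of $\pi$ on $U$, and replace it by a uniform symbol elsewhere. They form a finite family. By Lemma 6, $G$ is good outside a set of probability $e^{-cN\ln N}$.

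### C. Proof of Proposition 5

Fix an assignment. Suppose that the good graphs on which the conclusion fails have probability at least $e^{-\delta N\ln N}$. We derive a contradiction when $\epsilon$, $\gamma$ and $\delta$ are chosen small, in this order, and $N$ is large. These choices do not depend on the assignment, so a union bound then proves the proposition.

**Exposing the edges.** Draw $G$ conditionally on being such a graph. Reveal its edges in uniformly random order and with random orientations, up to time $t_*=\lfloor(1-\epsilon)dN/2\rfloor$. The set $U_t$ of free half-edges has size at least $\epsilon dN$.

Given the past, each end of the next edge is uniform on $U_t$. Let $I_t$ be the mutual information between the two ends. The conditioned law of $G$ has relative entropy at most $\delta N\ln N$, so the chain rule gives
$$\sum_t\mathbb EI_t\le\delta N\ln N+dN.\tag{7}$$
The last term accounts for the two ends being distinct.

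**The replicas.** Take $k=\lfloor\ln N/(40\ell\ln(q/\epsilon))\rfloor$ replicas of all the runs, so that $(q/\epsilon)^{2\ell k}\le N^{1/20}$. Let $\mathcal X$ be the set of replicated runs satisfying two conditions:

1. Each $k$-tuple of transcripts occurs on at most $2dNq^{-2\ell k}$ half-edges.
2. In each replica, $\sum_v\psi_v$ and $\sum_v\ln p_v$ are within $\epsilon N$ of their means.

The boxes are uniform and the vertices are independent under $\nu$. Hoeffding's inequality therefore gives $\nu^{\otimes k}(\mathcal X)\to1$.

Each revealed edge is made *active* in an independent uniform set of $k'=\lceil(1-\epsilon)k\rceil$ replicas. Let $\rho_t$ be the measure $\nu^{\otimes k}$ multiplied by $w$ for each revealed edge and each replica in which it is active. Put
$$Y_t=\rho_t(\mathcal X),\qquad P_t=1_{\mathcal X}\,\rho_t/Y_t,\qquad D_t=\max(0,-\mathbb E\ln Y_t).$$
We claim that, with $C=C(d,q,\ell,\epsilon)$,
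$$D_{t+1}\le D_t+C\big(\mathbb EI_t+1+\gamma k+D_t/N\big).\tag{8}$$

**Decoupling the two ends.** Fix the past at time $t$, and let $x_z$ be the $k$-tuple of transcripts at $z$. For independent uniform $z_1,z_2,\dots\in U_t$, the averaged entropies $H_{P_t}(x_{z_{i+1}}\mid x_{z_1},\dots,x_{z_i})$ decrease in $i$ and lie in $[0,\ln N]$. Their successive differences are conditional mutual informations.

Hence there is a set of at most $\sqrt N$ half-edges such that, given their transcripts, the average mutual information between $x_z$ and $x_{z'}$ is at most $\ln N/\lfloor\sqrt N\rfloor$. Here $z,z'$ are independent and uniform in $U_t$. Let $P'$ be $P_t$ conditioned on those transcripts, whose values are sampled from $P_t$. Let $m_z$ be the marginal of $P'$ at $z$ on the replicas active for the next edge.

By Jensen's inequality, $\ln(Y_{t+1}/Y_t)$ is at least the average of $\ln P'(w^{\otimes k'}(x_z,x_{z'}))$, where $zz'$ is the next edge. We replace the pair law in this expression by $m_z\otimes m_{z'}$.

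For independent $z,z'$, the inequalities of Pinsker and Markov show that these two laws are within $N^{-1/20}$ in total variation, except with probability $N^{-1/10}$. The actual pair has relative entropy $I_t$ with respect to the independent one. For it, the exceptional probability is therefore at most $10(I_t+1)/\ln N$.

The ratio of the extreme values of $w^{\otimes k'}$ is at most $N^{1/20}$. So the replacement changes the logarithm by at most $1$ outside the exceptional event, and by at most $\frac1{20}\ln N$ on it. The mean error is at most $I_t+2$.

Condition 1 allows us to apply Lemma 7 with $L=2/\epsilon$. To prove (8), it remains to bound $\mathcal R$.

**The symbols read at free ports.** For a replica $j$ and a set $A$ of other replicas, define
$$\iota(j\mid A)=\frac1{|U_t|}\sum_{z\in U_t}\sum_r\Big[\ln q-H_{P'}\big(b^j_{z,r}\mid a^j_{z,\le r},b^j_{z,<r},x^A_z\big)\Big].$$
This is nonnegative and increasing in $A$.

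Fix an order of the replicas, and let $A_j$ be the set of those preceding $j$. Approximate the conditional laws appearing in $\iota(j\mid A_j)$ by elements $\pi$ of $\mathcal N$. Let $g$ be the product of all the factors $q\pi$, over $j$, $z$ and $r$. Summing out the replicas from last to first, and using (6) each time, gives $\rho_t(g)\le e^{\gamma kN}$.

The Gibbs inequality $P'(\ln g)\le P'\big(\ln\frac{dP'}{d\rho_t}\big)+\ln\rho_t(g)$ now yields
$$|U_t|\sum_j\iota(j\mid A_j)\le P'\Big(\ln\frac{dP'}{d\rho_t}\Big)+(1+d\ell)\gamma kN.\tag{9}$$
Averaged over the conditioned transcripts, the first term on the right is $-\ln Y_t$ plus their entropy. That entropy is at most $N$.

Let $\iota_i$ be the average of $\iota(j\mid A)$ over all pairs $(j,A)$ with $|A|=i$. It is nondecreasing in $i$. Expand $\mathcal R$ one replica at a time, and enlarge the conditioning to the complete transcripts of the other active replicas. Averaged over the active set, $\mathcal R$ is then at most
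$$k'\iota_{k'-1}\le\frac{k'}{k-k'+1}\sum_{i<k}\iota_i\le\frac1\epsilon\sum_{i<k}\iota_i.$$
The last sum is bounded by averaging (9) over all orders. This proves (8).

**Extracting one replica.** Since $D_0=o(1)$, iterating (8) and using (7) gives
$$D_{t_*}\le C'(\delta N\ln N+N+\gamma kN),\qquad C'=C'(d,q,\ell,\epsilon).$$
For small $\gamma$ and $\delta$ this is at most $\epsilon kN$. Fix an outcome with $\ln Y_{t_*}\ge-\epsilon kN$.

Drop condition 1. Then $Y_{t_*}\le\prod_jY^j$, where $Y^j$ is the weight of replica $j$ restricted to condition 2. By (6), $\ln Y^j\le\epsilon N$. Let $n_j$ be the number of edges that are unrevealed or inactive in replica $j$.

In what follows, the constants in $O(\cdot)$ depend only on $d$ and $\ell$. The nonnegative numbers $\epsilon N-\ln Y^j+n_j$ have average $O(\epsilon N)$. So some replica has $Y^j\ge e^{-O(\epsilon N)}$ and $n_j=O(\epsilon N)$.

Replacing $\epsilon$ by $2\epsilon$ multiplies the weight of runs with $s$ mismatched symbols on active edges by at least $2^s(1-2\epsilon)^{d\ell N}$. By (6), at least half of $Y^j$ therefore comes from runs with $s=O(\epsilon N)$.

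Forcing the spins divides the weight of a collection of runs by $\prod_vp_v$. By (6) and condition 2, each spin configuration contributes at most $\exp[-\sum_v\nu_v(-\ln p_v)+2\epsilon N]$ to $Y^j$.

Thus the conclusion of the proposition holds on this graph with $O(\epsilon)$ in place of $\eta$. For small $\epsilon$ this is the required contradiction. ∎

## V. From Trial States to Boxes

In this section we prove Proposition 2. Fix $0<\zeta<1$. The constants $C$ below depend only on $d$ and $\beta$.

### A. The boxes on the tree

Given $R$ and $q\ge3$, put $\ell=|B_R(e)|$ and fix $(J,\xi)$. For each edge $e$, list $B_R(e)$ by increasing height, and assign one round to each of its vertices.

For each vertex of the list and each value of the preceding spins, split $[q]$ into two nonempty intervals coding $+1$ and $-1$. By a fixed rounding rule, choose their sizes to be at least $q-2$ times the corresponding conditional probabilities of $\tau$. On null conditioning events use probability $1/2$. This defines the *code* of $e$. Round in the same way the conditional law of $\tau_o$ given the lower spins of $B_R(o)$, and call the result $p$.

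The box at $o$ visits the vertices $u\in B_R(o)$ by increasing height and assigns each a value $\hat\tau_u$:

- If $u=o$, it draws its spin $\hat\tau_o$ from $p$.
- If $u\ne o$, it performs the round of $u$ on the port pointing toward $u$. It writes a uniform symbol and decodes $\hat\tau_u$ from the symbol it reads.
- It then performs the round of $u$ on every remaining port $e$ with $u\in B_R(e)$. There it writes a uniform element of the interval coding $\hat\tau_u$, and ignores what it reads.

Let $\nu^0$ be the law of its run. Under $\nu^0$, the values $\hat\tau$ follow the rounded version of $\hat{\mathsf P}$. Let $\nu^*$ be obtained by changing their law to $\mathsf P$, while keeping the conditional law of the symbols. By (1),
$$\mathbb E\,\mathrm{KL}(\nu^*\|\nu^0)\le h_R-F_R+|B_R(o)|\ln\frac q{q-2}.$$
Under $\nu^*$, each port transcript has density at most $(q/(q-2))^\ell$ with respect to the uniform law.

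The state is causal, so we can choose first $R$ and then $q$ to make both of the following mean total variation distances at most $\zeta^2$:

- the distance between $\nu^0$ and $\nu^*$;
- the distance between a port transcript under $\nu^0$ and a uniform transcript.

We also take $q$ so large that rounding changes the entropy of the spin kernel by at most $\zeta$.

Appendix C attaches a filter to the output of each port. The filtered box is exactly uniform, and its internal run still has law $\nu^0$. A filter changes no symbol unless it *fails*, and its mean failure probability is at most $2\zeta$.

Let $s_1,\dots,s_d$ be the neighbours of $o$. Give the filtered box the score
$$\psi=\frac\beta2\sum_iJ_{os_i}\hat\tau_o\hat\tau_{s_i}-2\beta\,\#\{\text{failed ports}\}.$$
We have $|\psi|\le3\beta d$. Also, $\nu(-\ln p)$ is the mean of a binary entropy, which is bounded by $\ln2$. Comparison with $\nu^*$ therefore gives
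$$\mathbb E\,\nu(\psi-\ln p)\ge\mathcal E+h-C\zeta.\tag{10}$$

### B. The boxes on a sample

Read from a marked port, the box and its score are specified by the order on $B_R(o)$, the codes, the kernel $p$ and the $d$ signs. This *description* is a measurable function of $(J,\xi)$ with finitely many values. It thus agrees, outside probability $\zeta$, with a function of a finite ball.

By Proposition 5 and Appendix A, for large $N$ the non-negligible set $A_N$ contains a sample with two properties. Proposition 5 holds on it for this finite family, with $\eta=\zeta$. Also, all but $\zeta N$ of its vertices have a tree neighbourhood of the radius needed to compute their own descriptions and those of their neighbours.

On this sample draw independent Gaussian increments, mark a uniform port at each vertex, and compute the descriptions by the local rule. Give the exceptional vertices arbitrary boxes from the family. Call an edge *matched* if the descriptions at its two ends give it the same order, the same code and its true sign.

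Since $A_N$ converges to $J$, the expected fraction of unmatched edges is at most $C\zeta+o(1)$. Likewise (10) holds for the average over the vertices, with a larger $C$. For large $N$ we can therefore fix a realization with
$$\sum_v\nu_v(\psi_v-\ln p_v)-2\beta\,\#\{\text{unmatched edges}\}\ge N(\mathcal E+h-C\zeta).$$

Consider a matched, consistent edge on which neither filter fails. By induction over the rounds, its two ends assign the same values to $B_R(e)$. In particular each end knows the spin of the other, so their contributions to the score add up to $\beta J_e\sigma_u\sigma_v$.

On any other edge the discrepancy is at most $2\beta$. For failed ports it is already covered by the penalty in $\psi$. Summing the Boltzmann weights of the configurations supplied by Proposition 5 gives
$$\ln Z\ge N(\mathcal E+h-C\zeta).$$
Letting $\zeta\to0$ proves Proposition 2, and with it Theorem 1. ∎

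## VI. Conclusion

We have shown that raising the free energy per spin of the $\pm J$ Bethe lattice spin glass has probability $\exp[-\Theta(N\ln N)]$ at every temperature. This proves the conjecture of [1]. It also extends the flat part of $\Phi$ from fixed negative $n$ to all negative $n=o(\ln N)$. The logarithm enters the proof as the number of replicas whose joint local statistics can be prescribed on $N$ vertices.

Outside an exceptional set of graphs of that size, no choice of signs raises the free energy per spin appreciably. Taking all signs negative at zero temperature, the maximum cut is at least the typical number of satisfied bonds in the spin-glass ground state, up to $o(N)$. This is one direction of an equality conjectured in [18].

The constant $c$ in Theorem 1 comes from a compactness argument, and we do not obtain the rate function at speed $N\ln N$. The predictions of [1] for the other tail, namely the $n^5$ term of $\Phi$ and the related fluctuation scale $N^{-5/6}$, are not addressed here.

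## Appendix A: Two Estimates for Random Pairings

**Proof of (4).** Put $n=dN$, and let $n_c$ be the number of half-edges with label $c$. Two distinct labels exchanged by the involution can be paired in $n_c!$ ways. A fixed label can be paired with itself in $(n_c-1)!!\le\sqrt{n_c!}$ ways. So at most $\prod_c\sqrt{n_c!}$ pairings are compatible with the labels.

The total number of pairings is $(n-1)!!\ge\sqrt{n!/n}$. Finally, $n!/\prod_cn_c!\ge(n+1)^{-|\mathcal L|}e^{nH(\lambda)}$. These bounds give (4).

**Short cycles.** A given set of $s\le N$ pairs occurs with probability at most $N^{-s}$, since $d\ge3$. Hence the expected number of collections of $m$ vertex-disjoint cycles of length at most $L$ is at most $L^md^{2N}/m!$. For $m=\lceil\alpha N\rceil$ this is at most $e^{-cN\ln N}$.

If there is no such collection, every short cycle meets a maximal disjoint collection of fewer than $m$ cycles. Then only $O(\alpha N)$ vertices lie within a fixed distance of a short cycle. Here $\alpha>0$ is arbitrary.

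## Appendix B: The Cost of One Edge

We prove Lemma 7 by constructing a joint law $\Gamma$ of $(z,z',x,x')$. Under it, $(z,z')$ has the given law, $x$ has law $m_z$ given $z$, and $x'$ has law $m_{z'}$ given $z'$. Let $\mathsf u$ denote the uniform law.

**The coupling.** In round $r$, each side first draws its vector of written symbols from its own conditional law, given its label and its earlier symbols. The symbols read are then drawn one replica at a time.

Consider the symbol $b'^j_r$. Let $V'$ consist of $z'$ and all symbols of $x'$ generated so far. Let $\alpha$ be the conditional law of $a^j_r$ given $V'$, in the process constructed so far. Let $\chi$ be the conditional law of $b'^j_r$ prescribed by $m_{z'}$. Put $y=\chi-\alpha T$ and
$$T'(a,\cdot)=\begin{cases}T(a,\cdot)+y&\text{if }\|y\|_1\le\epsilon/q,\\ \chi&\text{otherwise.}\end{cases}$$
Draw $b'^j_r$ from $T'(a^j_r,\cdot)$. Since $T\ge\epsilon/q$, the kernel $T'$ is stochastic. It satisfies $\alpha T'=\chi$, so the required marginal is preserved. The symbols $b^j_r$ are drawn symmetrically.

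In the first case, $\mathrm{KL}(T'(a,\cdot)\|T(a,\cdot))\le(q/\epsilon)\|y\|_1^2$. In the second it is at most $\ln(q/\epsilon)\le(q/\epsilon)^3\|y\|_1^2$. Moreover $\|y\|_1\le\|\chi-\mathsf u\|_1+\|\alpha-\mathsf u\|_1$. By Pinsker's inequality,
$$\mathrm{KL}\big(T'(a,\cdot)\|T(a,\cdot)\big)\le C\big[\mathrm{KL}(\chi\|\mathsf u)+\mathrm{KL}(\alpha\|\mathsf u)\big].\tag{11}$$

Let $K_r$ be the sum of the expected left sides of (11) over all symbols read in rounds up to $r$, with $K_0=0$. On each side, the expected terms $\mathrm{KL}(\chi\|\mathsf u)$ add up to $\mathcal R$.

**The likelihood ratio.** The factors belonging to written symbols cancel, so
$$\frac{\Gamma(x,x'\mid z,z')}{m_z(x)\,m_{z'}(x')\,w^{\otimes k'}(x,x')}=\prod_{\text{symbols read}}\frac{T'}{T}\cdot\frac1{q\chi}.\tag{12}$$
Each symbol read has law $\chi$ given the information of its reader. Hence $\mathbb E\ln(q\chi)\ge0$, and the expected logarithm of (12) is at most $K_\ell$. Jensen's inequality gives
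$$-\mathbb E\ln\,(m_z\otimes m_{z'})(w^{\otimes k'})\le K_\ell.$$

**The recursion.** Stop the construction just after the symbols of round $r$ have been written. Define a reference law for these partial transcripts and labels:

- the written symbols are independent and uniform;
- the symbols read are obtained from them through $T$;
- the labels $z$ and $z'$ are drawn independently from their posterior laws given $x$ and $x'$, respectively.

By hypothesis, $\mathbb P(z)m_z(x)\le L\,\mathsf u(x)\,\mathbb P(z\mid x)$, also for partial transcripts. The stopped version of (12) then shows that $\Gamma$ has relative entropy at most $I+2\ln L+K_{r-1}$ with respect to the reference law.

Under the reference law, the vector $a_r$ is uniform and independent of $(z',x')$. By data processing and the chain rule,
$$\sum_j\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(a^j_r\mid z',x',a^{<j}_r)\,\big\|\,\mathsf u\big)\le I+2\ln L+K_{r-1}.$$
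The symbols $b'^{<j}_r$ are generated from $(z',x',a^{<j}_r)$ and independent randomness. By convexity, the same bound therefore holds for $\sum_j\mathbb E\,\mathrm{KL}(\alpha\|\mathsf u)$ in round $r$. The other direction is symmetric.

Inserting these bounds in (11),
$$K_r\le K_{r-1}+C\,(I+\ln L+\mathcal R+K_{r-1}).$$
There are $\ell$ rounds, whatever the value of $k'$. Iteration proves the lemma. ∎

## Appendix C: Making a Box Uniform

Suppose that a port transcript has, under $\nu^0$, total variation distance $v$ from uniform. Let $O_r$ be the conditional law of the symbol written in round $r$, given the earlier rounds of that port. Define it arbitrarily on null histories. The symbols read are fresh and uniform, so the first $r$ rounds have density $L_r=\prod_{i\le r}qO_i(a_i)$.

For any transcript define
$$s_0=1-\zeta,\qquad s_r=\min\big(1,\ s_{r-1}\,qO_r(a_r)\big).$$
The filter fails at the start with probability $\zeta$. As long as it has not failed, it passes the proposed symbol with probability $s_r/(s_{r-1}qO_r(a_r))$, and fails otherwise. From the round of failure onward, it writes $a$ with probability proportional to $1-s_r$, evaluated on the emitted transcript extended by $a$. The original box continues to run on the symbols read and is not affected.

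We show by induction that the emitted transcript is uniform, and that its part without failure has density $s_r$. Suppose this holds after round $r-1$. The passing rule gives density $s_r$ for the part without failure. Given the earlier emitted transcript, the remaining mass is $q^{-1}\sum_a(1-s_r)$. The rule after failure distributes it with density $1-s_r$. The two densities add up to one, and the symbol then read is uniform.

A failure after the start requires the event $A$ that $(1-\zeta)L_r>1$ for some $r$ along the original transcript. Stopping at the first such $r$ shows that $A$ has uniform probability at most $(1-\zeta)\nu^0(A)$. Hence $\nu^0(A)\le v/\zeta$. The failure probability is thus at most $\zeta+v/\zeta$, independently of $q$ and $\ell$.

## References

1. G. Parisi and T. Rizzo, *Large deviations of the free-energy in diluted mean-field spin-glass*, arXiv:0910.4553.
2. V. Dotsenko, S. Franz and M. Mézard, J. Phys. A **27**, 2351 (1994).
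3. M. Talagrand, J. Stat. Phys. **126**, 837 (2007).
4. H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, arXiv:2603.06368.
5. Y. R. Pei, arXiv:2610.06480.
6. B. Huang and M. Sellke, arXiv:2311.15495.
7. J. Salez, Combin. Probab. Comput. **25**, 436 (2016).
8. A. Coja-Oghlan and W. Perkins, Commun. Math. Phys. **372**, 441 (2019).
9. D. Panchenko, arXiv:2610.39545; OpenAI, *The Mézard–Parisi formula for diluted spin glasses*, preprint (2026).
10. L. Bowen, Ann. of Math. **171**, 1387 (2010); Groups Geom. Dyn. **4**, 419 (2010).
11. Á. Backhausz and B. Szegedy, arXiv:1406.4420.
12. Á. Backhausz, C. Bordenave and B. Szegedy, arXiv:2102.02653; C. Shriver, arXiv:2308.08041.
13. B. Seward, arXiv:1602.06680; T. Austin and M. Podder, arXiv:1705.03589; A. Alpeev, arXiv:1705.08559.
14. S. Kudekar, T. Richardson and R. Urbanke, IEEE Trans. Inform. Theory **57**, 803 (2011).
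15. A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); P. Raghavendra and N. Tan, Proc. SODA (2012).
16. E. Mossel, K. Oleszkiewicz and A. Sen, Geom. Funct. Anal. **23**, 1062 (2013).
17. B. Bollobás, European J. Combin. **1**, 311 (1980).
18. L. Zdeborová and S. Boettcher, J. Stat. Mech. P02020 (2010).
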